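\documentclass[12pt]{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\mmod}{\text{\normalfont-mod}}
\newcommand{\stab}{\text{\normalfont-stab}}
\newcommand{\grmod}{\text{\normalfont-grmod}}
\newcommand{\grstab}{\text{\normalfont-grstab}}
\newcommand{\dgstab}{\text{\normalfont-dgstab}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{A Short Proof of the Embedding Theorem for the Differential Graded Stable Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

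\begin{abstract}
Let $A$ be a non-positively graded algebra of finite dimension, regarded as a dg-algebra with zero differential. For self-injective $A$, Brightbill proved that the orbit category $A\grstab/\Omega(1)$ embeds as a full, generating subcategory of the dg-stable category $A\dgstab$. We give a short proof of this theorem. The key observation is that a morphism between graded modules in the derived category of dg-modules is a polynomial in the connecting morphism $X \rightarrow \Omega X(1)$, with coefficients that are unique in the stable category. The argument uses a single triangle and a degree bound. If the morphisms of the orbit category are written as colimits, it also applies to algebras which are not self-injective.
\end{abstract}


\section{Introduction}

Over a finite-dimensional self-injective algebra $A$, a morphism between two modules in the quotient $D^b(A\mmod)/D^{perf}(A\mmod)$ is just a module map, taken modulo the maps which factor through a projective module. This is part of Rickard's theorem \cite{Rickard}, which identifies the quotient with the stable category $A\stab$.

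When $A$ is graded, it is also a dg-algebra with zero differential, and the same quotient can be formed from dg-modules. The result is the dg-stable category $A\dgstab$. Its suspension is the grading shift, so each graded module $X$ acquires an isomorphism $\delta: X \rightarrow \Omega X(1)$ which in general is not a module map. The main theorem of Brightbill \cite[Theorem 3.10]{Brightbill} says that, for a non-positive grading, these isomorphisms account for all the new morphisms between graded modules: the natural functor $F_A: A\grstab/\Omega(1) \rightarrow A\dgstab$ is fully faithful, and its image generates $A\dgstab$.

Brightbill's proof attaches to each pair of modules a ``bridge complex'', cut out of a two-sided projective--injective resolution. Six lemmas then put roofs into a normal form, compute homotopy classes of maps into the totalized bridge complex, and match the resulting bijection with $F_A$. Totalization is also the method of the closest related results. Kalck and Yang \cite[Theorem 1.3]{KYgentle} use it to embed an orbit category in the perfect derived category of any graded algebra, and Hanihara \cite{Hanihara} does the same for certain cluster categories. Fan, Keller and Qiu \cite{FKQ} show that dg-orbit categories commute with suitable dg-quotients. A proof of Brightbill's theorem along those lines would extend the Kalck--Yang embedding to bounded complexes, pass to the quotient by perfect objects, and finally apply Rickard's theorem. A different additive description of $A\dgstab$, by Cohen--Macaulay dg-modules, is due to Jin \cite{Jin}; its morphisms are still computed in the derived category.

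Our proof uses no totalization, injective resolutions or dg-categories, and it does not rely on Rickard's theorem. Section \ref{notation} collects the elementary facts that we need. In Section \ref{construction} we define $F_A$ by a single formula, and in Section \ref{embedding} we prove the theorem from two short lemmas. The first says that powers of $\delta$ suffice as denominators in $A\dgstab$. The second says that each numerator is a polynomial $f_0 + f_1\delta + \cdots + f_N\delta^N$, whose coefficients are module maps determined up to maps factoring through projectives. So a morphism between graded modules in $A\dgstab$ is a Laurent polynomial in $\delta$, which is exactly what a morphism in the orbit category is. In Section \ref{hull} we deduce that $A\dgstab$ is the triangulated hull of the orbit category in the sense of Keller \cite{Keller}. We use the standard dg-enhancement there, and explain why it must replace the one in \cite[Corollary 3.20]{Brightbill}.

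Several ingredients are borrowed. The degree bound and the exact sequence used for generation appear in \cite{Brightbill}. Computing a singularity category as a colimit over syzygies goes back to Keller and Vossieck \cite{KV}; see also Beligiannis \cite{Beligiannis}. Our first lemma is a dg version of that idea, and is close to the localization along a natural transformation used by Chen and Wang \cite{ChenWang}. In the second lemma, $\delta$ serves as the universal morphism out of $X$ which is zero on cohomology. Iterating such ``ghost'' maps is a technique of Kelly \cite{Kelly} and Christensen \cite{Christensen}. Our contribution is to observe that these two ideas together give a direct proof of the theorem.


\section{Notation and Definitions}
\label{notation}

Throughout, $A$ is a finite-dimensional graded algebra over a field $k$, with $A^i = 0$ for $i > 0$. We assume that $A$ is self-injective only where we say so.

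\subsection{Triangulated Categories}
\label{triangulated}

If $u: L \rightarrow M$ and $v: M \rightarrow N$ are consecutive morphisms in an exact triangle, then any morphism $g$ with $gu = 0$ has the form $g'v$.

Let $\mathcal{I}$ be a thick subcategory of a triangulated category $\mathcal{T}$. Each morphism $X \rightarrow Y$ of $\mathcal{T}/\mathcal{I}$ is a fraction $s^{-1}h$, where $h: X \rightarrow M$ and $s: Y \rightarrow M$ lie in $\mathcal{T}$ and the cone of $s$ lies in $\mathcal{I}$. A morphism $g: X \rightarrow Y$ of $\mathcal{T}$ vanishes in $\mathcal{T}/\mathcal{I}$ if and only if $sg = 0$ for some such $s$. See \cite[Chapter 2]{Neeman}.

\subsection{Graded Modules}

A \textbf{module} is a finitely generated graded right $A$-module, and a \textbf{module map} is an $A$-linear map of degree zero. They form the category $A\grmod$. A module map is \textbf{stably zero} if it factors through a projective module, and $A\grstab$ is the quotient of $A\grmod$ by the stably zero maps.

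The grading shift is given by $X(n)^i = X^{i+n}$, and a module is \textbf{free} if it is a direct sum of shifts of $A$. We write $\max(X)$ and $\min(X)$ for the supremum and infimum of the set of $i$ with $X^i \neq 0$.

\subsection{Differential Graded Modules}

We give $A$ the zero differential, so that the differential of a right dg-module is $A$-linear. Let $\D = D^b_{dg}(A)$ be the full subcategory of the derived category of dg-modules \cite{Keller94} on the objects with finite-dimensional total cohomology. Its suspension is $(1)$. An object is \textbf{perfect} if it lies in the thick subcategory generated by $A$, and the \textbf{dg-stable category} $A\dgstab$ is the quotient of $\D$ by the perfect objects.

Each $M \in \D$ has a semi-free resolution $R \rightarrow M$ which is finite-dimensional in each degree and vanishes above the top degree of $H(M)$. As usual, one builds $R$ by repeatedly adjoining finitely many generators to kill the top cohomology of the cone; since $A$ is non-positive, each step creates new cohomology only in lower degrees. For $n \ll 0$ the dg-submodule $\tau_{\le n}R$ is acyclic, and $R/\tau_{\le n}R$ is finite-dimensional. Thus the objects of $\D$ are those represented by finitely generated dg-modules, as in \cite{Brightbill}.

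We regard modules as dg-modules with zero differential. The following facts hold for all modules $X$ and $Y$.
\begin{itemize}
\item[(D1)] Cohomology is an additive functor $H: \D \rightarrow A\grmod$ which fixes modules and module maps. In particular, the module maps form a subspace of $\Hom_\D(X,Y)$.
\item[(D2)] $\Hom_\D(A(i), Y) = Y^{-i}$. Hence every morphism in $\D$ from a free module to $Y$ is a module map.
\item[(D3)] If $\max(X) < \min(Y)$, then $\Hom_\D(X,Y) = 0$. Indeed, the above resolution of $X$ has no nonzero graded map to $Y$. (This is the orthogonality of the standard t-structure; see \cite[Proposition 2.1]{KYrelative}.)
\end{itemize}

\subsection{The Loop Functor}

For a module $X$, let $PX$ be the free module $X \otimes_k A$, let $p: PX \twoheadrightarrow X$ be multiplication, and let $\Omega X = \ker(p)$. Put
\[
T = \Omega(1).
\]
This is an additive endofunctor of $A\grmod$. It preserves projective modules, because $p$ splits when $X$ is projective, and so it acts on $A\grstab$. Since $A$ is non-positive, $\max(\Omega X) \le \max(PX) \le \max(X)$. Therefore
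\begin{equation}
\label{degree}
\max(T^nX) \le \max(X) - n \qquad \text{for } n \ge 0.
\end{equation}

The sequence $0 \rightarrow \Omega X \rightarrow PX \rightarrow X \rightarrow 0$ gives an exact triangle
\begin{equation}
\label{triangle}
PX \xrightarrow{\ p\ } X \xrightarrow{\ \delta\ } TX \xrightarrow{\ j\ } PX(1)
\end{equation}
in $\D$, natural with respect to module maps. Here $j$ is a module map, namely the inclusion up to sign. The sign convention for $\delta$ will play no role. From $\delta p = 0$ and the surjectivity of $p$ we get $H(\delta) = 0$.

We write $\delta^n$ for the composite $X \rightarrow TX \rightarrow \cdots \rightarrow T^nX$, whatever the module $X$. By naturality, every module map $f$ satisfies
\begin{equation}
\label{commute}
\delta^n f = (T^nf)\,\delta^n \qquad \text{for } n \ge 0.
\end{equation}
As $PX$ is perfect, $\delta^n$ is invertible in $A\dgstab$. We denote its inverse by $\delta^{-n}$.

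\subsection{Dg-categories}
\label{dgcat}

This material is needed only in Section \ref{hull}. We work in a universe in which our dg-categories are small. For a dg-category $\mathcal{A}$, let $Tr(\mathcal{A})$ be the triangulated subcategory of its derived category generated by the representable modules. It contains $H^0(\mathcal{A})$ as a full subcategory, and $\mathcal{A}$ is \textbf{pretriangulated} if this inclusion is an equivalence. A dg-functor induces an exact functor on $Tr$.

The \textbf{dg-quotient} $\mathcal{A}/\mathcal{N}$ by a full dg-subcategory $\mathcal{N}$ is obtained by freely adjoining a contracting homotopy for each object of $\mathcal{N}$. If $\mathcal{A}$ and $\mathcal{N}$ are pretriangulated, then so is $\mathcal{A}/\mathcal{N}$, and $H^0(\mathcal{A}/\mathcal{N})$ is the Verdier quotient $H^0(\mathcal{A})/H^0(\mathcal{N})$ (Drinfeld, \cite[Theorem 3.4]{Drinfeld}).

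Let $\Theta$ be a dg-automorphism of a pretriangulated dg-category $\mathcal{B}$. The \textbf{dg-orbit category} $\mathcal{B}/\Theta$ has the objects of $\mathcal{B}$ and the morphism complexes $\bigoplus_{n \in \mathbb{Z}} \Hom_{\mathcal{B}}(X, \Theta^nY)$. Its homotopy category is the orbit category $H^0(\mathcal{B})/\Theta$, whose \textbf{triangulated hull} is defined to be $Tr(\mathcal{B}/\Theta)$ (Keller, \cite[Section 5]{Keller}).


\section{The Dg-Stable Category}

\subsection{Construction}
\label{construction}

We first record two consequences of the degree bound.

\begin{proposition}
\label{vanishing}
Let $X$ and $Y$ be modules and let $Q \in \D$ be perfect. For all sufficiently large $n$,\\
1) $\Hom_\D(T^nX, Y) = 0$;\\
2) $\Hom_\D(Q, T^nY) = 0$.
\end{proposition}

\begin{proof}
Part 1) follows from \eqref{degree} and (D3). For 2), consider the objects $M \in \D$ such that, for each fixed $i$, we have $\Hom_\D(M(i), T^nY) = 0$ for all sufficiently large $n$. They form a thick subcategory, which contains $A$ by \eqref{degree} and (D2).
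\end{proof}

Following Keller \cite[Section 5]{Keller}, we write the morphisms of the orbit category as colimits. This saves us from choosing an inverse of $T$.

\begin{definition}
\label{orbit}
The category $\cC(A)$ has the modules as its objects, and
\[
\Hom_{\cC(A)}(X,Y) = \bigoplus_{n \in \mathbb{Z}}\ \colim_{a \gg 0}\ \Hom_{A\grstab}(T^aX, T^{a+n}Y),
\]
with transition maps given by $T$. For $a, b \ge 0$, we write $[f]_{a,b}$ for the class of a module map $f: T^aX \rightarrow T^bY$, so that $[f]_{a,b} = [Tf]_{a+1,b+1}$. Composition is bilinear and is determined by $[g]_{b,c}\,[f]_{a,b} = [gf]_{a,c}$.
\end{definition}

\begin{definition}
\label{functor}
The functor $F_A: \cC(A) \rightarrow A\dgstab$ is the identity on objects, and is given on morphisms by linearity and the formula
\[
F_A([f]_{a,b}) = \delta^{-b} f\, \delta^a.
\]
\end{definition}

This is well defined by \eqref{commute} and the fact that projective modules are perfect. It visibly preserves identities and composition.

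\begin{remark}
For self-injective $A$, these are the category and the functor of \cite[Definitions 3.5 and 3.8]{Brightbill}. In that case $T$ is an autoequivalence of $A\grstab$, which \cite{Brightbill} treats as an automorphism. The transition maps are then bijective, and $f \mapsto [T^af]_{a,a+n}$ identifies $\Hom_{A\grstab}(X, T^nY)$ with the $n$-th summand above, compatibly with composition. So $\cC(A) = A\grstab/\Omega(1)$. The functor of \cite{Brightbill} sends $f: X \rightarrow T^nY$ to $\psi_{n,Y}f$, where the isomorphisms $\psi_{n,Y}: T^nY \rightarrow Y$ satisfy $\psi_1 = \delta^{-1}$ and $\psi_{a+n,Y} = \psi_{n,Y}\,\psi_{a,T^nY}$. Hence $\psi_a = \delta^{-a}$ for $a \ge 0$, and for large $a$,
\[
\psi_{n,Y}f = \delta^{-(a+n)}\delta^a f = \delta^{-(a+n)}(T^af)\,\delta^a = F_A([T^af]_{a,a+n}).
\]
\end{remark}


\subsection{The Embedding Theorem}
\label{embedding}

By the preceding remark, the self-injective case of the next statement is \cite[Theorem 3.10]{Brightbill}.

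\begin{theorem}
\label{main}
For any finite-dimensional, non-positively graded algebra $A$, the functor $F_A: \cC(A) \rightarrow A\dgstab$ is fully faithful. Every object of $A\dgstab$ is a cone of a morphism between two modules; in particular, the image of $F_A$ generates the triangulated category $A\dgstab$.
\end{theorem}

Morphisms in $A\dgstab$ are fractions. We describe their denominators first and their numerators second.

\begin{lemma}
\label{denominators}
Let $X$ and $Y$ be modules.\\
1) Every morphism $X \rightarrow Y$ in $A\dgstab$ equals $\delta^{-m}g$ for some $m \ge 0$ and some $g \in \Hom_\D(X, T^mY)$.\\
2) If $g \in \Hom_\D(X,Y)$ vanishes in $A\dgstab$, then $\delta^m g = 0$ in $\D$ for some $m \ge 0$.
\end{lemma}

\begin{proof}
Let $s: Y \rightarrow M$ have perfect cone, and choose an exact triangle $Q \rightarrow Y \xrightarrow{s} M \rightarrow Q(1)$. By Proposition \ref{vanishing}, the composite $Q \rightarrow Y \xrightarrow{\delta^m} T^mY$ is zero for large $m$. Thus $\delta^m = ts$ for some morphism $t$ of $\D$. Any fraction $s^{-1}h$ therefore equals $\delta^{-m}th$, and $sg = 0$ implies $\delta^mg = 0$. Both claims now follow from Section \ref{triangulated}.
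\end{proof}

\begin{lemma}
\label{numerators}
Let $X$ and $Y$ be modules.\\
1) Every $g \in \Hom_\D(X,Y)$ is a finite sum $\sum_{n=0}^N f_n\delta^n$, where each $f_n: T^nX \rightarrow Y$ is a module map.\\
2) If such a sum is zero in $\D$, then every $f_n$ is stably zero.
\end{lemma}

\begin{proof}
1) Put $f_0 = H(g)$. By (D2), $gp$ is a module map, so $gp = H(gp) = f_0p$. The triangle \eqref{triangle} then gives $g - f_0 = g_1\delta$ for some $g_1 \in \Hom_\D(TX, Y)$. Applying the same step to $g_1$ and continuing, we obtain
\[
g = f_0 + f_1\delta + \cdots + f_N\delta^N + g_{N+1}\delta^{N+1}, \qquad g_{N+1} \in \Hom_\D(T^{N+1}X, Y).
\]
For large $N$ the last term vanishes by Proposition \ref{vanishing}.

2) We use induction on $N$, for all $X$ at once. Since $H(\delta) = 0$, applying $H$ to the sum gives $f_0 = 0$. This settles the case $N = 0$. If $N \ge 1$, we are left with $(\sum_{n=1}^N f_n\delta^{n-1})\,\delta = 0$. By \eqref{triangle}, the sum in parentheses equals $uj$ for some $u: PX(1) \rightarrow Y$. By (D2), $u$ is a module map, so $uj$ is a stably zero module map. We now have the shorter relation
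\[
(f_1 - uj) + f_2\delta + \cdots + f_N\delta^{N-1} = 0
\]
in $\Hom_\D(TX, Y)$. By induction its coefficients are stably zero, and hence so is $f_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By part 1) of the two lemmas, any morphism between modules in $A\dgstab$ has the form
\[
\delta^{-m}\sum_n f_n\delta^n = F_A\Big(\sum_n [f_n]_{n,m}\Big).
\]
So $F_A$ is full.

Let $\varphi: X \rightarrow Y$ be a morphism of $\cC(A)$ with $F_A(\varphi) = 0$. Using $[f]_{a,b} = [Tf]_{a+1,b+1}$ to make the second indices agree, write $\varphi = \sum_{n \ge 0} [f_n]_{n,m}$. Then $g = \sum_n f_n\delta^n \in \Hom_\D(X, T^mY)$ vanishes in $A\dgstab$. By Lemma \ref{denominators} and \eqref{commute}, there is an $r \ge 0$ such that
\[
0 = \delta^r g = \sum_n (T^rf_n)\,\delta^{n+r} \qquad \text{in } \D.
\]
By Lemma \ref{numerators}, each $T^rf_n$ is stably zero. Hence $\varphi = \sum_n [T^rf_n]_{n+r,m+r} = 0$, and $F_A$ is faithful.

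Finally, let $(M,d)$ be a finitely generated dg-module. The outer terms of the exact sequence $0 \rightarrow \ker(d) \rightarrow M \rightarrow M/\ker(d) \rightarrow 0$ both have zero differential, because $d^2 = 0$. Thus $M$ is a cone of a morphism $(M/\ker(d))(-1) \rightarrow \ker(d)$ between modules.
\end{proof}

\begin{remark}
If $A$, $X$ and $Y$ are concentrated in degree zero, then $T^aX$ and $T^aY$ are concentrated in degree $-a$, and only the summand $n = 0$ of Definition \ref{orbit} survives. The theorem then reduces to the Keller--Vossieck formula $\colim_a \Hom_{A\stab}(\Omega^aX, \Omega^aY)$ for morphisms in the singularity category. For self-injective $A$ this is the full faithfulness in Rickard's theorem.
\end{remark}


\subsection{The Triangulated Hull}
\label{hull}

Now let $A$ be self-injective. A triangulated hull is defined relative to a dg-enhancement, and we take the standard one. Let $\mathcal{B}$ be the dg-quotient of the dg-category of bounded complexes of modules by the perfect complexes, meaning those quasi-isomorphic to a bounded complex of projective modules. Then
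\[
H^0(\mathcal{B}) = D^b(A\grmod)/D^{perf}(A\grmod).
\]
The graded form of Rickard's theorem \cite{Rickard, KV} states that the natural functor $A\grstab \rightarrow H^0(\mathcal{B})$ is an equivalence of triangulated categories. Define a dg-automorphism $\Theta$ of $\mathcal{B}$ by $(\Theta C)^i = C^{i-1}(1)$, reindexing differentials and morphisms without signs. It is isomorphic to $(1)[-1]$, so it lifts $\Omega(1)$.

\begin{corollary}
\label{hull corollary}
The functor $F_A$ extends to an exact equivalence from the triangulated hull $Tr(\mathcal{B}/\Theta)$ of $A\grstab/\Omega(1)$ to $A\dgstab$.
\end{corollary}

\begin{proof}
Let $\mathcal{E}$ be the dg-quotient of the dg-category of dg-modules with finite-dimensional cohomology by the perfect ones. Then $Tr(\mathcal{E}) \simeq H^0(\mathcal{E}) = A\dgstab$. Totalization $C \mapsto \bigoplus_i C^i(-i)$ is a dg-functor which preserves perfect objects and is unchanged by precomposition with $\Theta$. It therefore induces a dg-functor $G: \mathcal{B}/\Theta \rightarrow \mathcal{E}$, which adds up the images of the components of a morphism.

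For a module $X$, the connecting morphism $\eta: X \rightarrow \Omega X[1] = \Theta^{-1}TX$ is invertible in $H^0(\mathcal{B})$ and totalizes to $\delta$. In $H^0(\mathcal{B}/\Theta)$ it is a natural isomorphism $X \rightarrow TX$ lying in the summand of index $-1$. As in Definition \ref{functor}, the formula $[f]_{a,b} \mapsto \eta^{-b}f\eta^a$ defines a functor $\Phi: \cC(A) \rightarrow H^0(\mathcal{B}/\Theta)$, and $H^0(G)\,\Phi = F_A$. Since $A\grstab \rightarrow H^0(\mathcal{B})$ is an equivalence, $\Phi$ is essentially surjective and maps the $n$-th summand of each morphism space bijectively onto the $n$-th summand. So $\Phi$ is an equivalence.

By Theorem \ref{main}, $H^0(G)$ is fully faithful. As $\mathcal{B}/\Theta$ is closed under shifts, $G$ is a quasi-isomorphism on all morphism complexes. By the five lemma, the induced exact functor $Tr(\mathcal{B}/\Theta) \rightarrow A\dgstab$ is fully faithful. Its essential image is a triangulated subcategory containing all modules, so it is the whole category by Theorem \ref{main}.
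\end{proof}

\begin{remark}
In \cite[Corollary 3.20]{Brightbill} the hull is formed from the graded category $\cC(A)_{gr}$, with morphism spaces $\bigoplus_n \Hom_{\cC(A)}(X, Y(n))$, viewed as a dg-category. If its differential is taken to be zero, this category cannot replace $\mathcal{B}/\Theta$ in Corollary \ref{hull corollary}.

Take $A = k[x]/(x^3)$ in degree zero. Then $A\dgstab \simeq A\stab$ has just two indecomposable objects, $k$ and $\Omega k$, so every object is a direct sum of shifts of either one. The endomorphism algebra $E$ of $k$ in $\cC(A)_{gr}$ is $k[\epsilon, t^{\pm 1}]/(\epsilon^2)$, with $\epsilon$ in degree $1$ and $t$ in degree $2$. Let $C$ be the cone of $\epsilon$ in $Tr(\cC(A)_{gr})$. Since $E$ has zero differential, the $E$-module $\bigoplus_n \Hom(k, C[n])$ is, up to shifts, the direct sum of the kernel and cokernel of $\epsilon: E \rightarrow E$. It is nonzero and is killed by $\epsilon$, so it is not free. Thus $C$ is not a direct sum of shifts of the indecomposable object $k$, and there is no exact equivalence between $Tr(\cC(A)_{gr})$ and $A\dgstab$.
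\end{remark}


\end{document}
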